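\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\FC}{\operatorname{FC}}

\begin{document}

\title{Finitely generated abelian subgroups have bounded packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65, 20F67}
\keywords{bounded packing, separable, abelian subgroups, complexes of groups}

\begin{abstract}
We prove that every finitely generated virtually abelian subgroup of a countable group has bounded packing. In particular, the cyclic counterexample asked for by Hruska and Wise does not exist. This is a case of a theorem that also contains Yang's theorem on separable subgroups. Conversely, a finitely generated group that is residually finite or torsion-free, and is not virtually abelian, fails to have bounded packing in some finitely generated group containing it.
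\end{abstract}

\maketitle

\section{Introduction}

The bounded packing property of Hruska and Wise \cite{HW} limits how many cosets of a subgroup can all be close to one another.

\begin{definition}
Let $G$ be a countable group with a proper left invariant metric $d$. A subgroup $H$ has \emph{bounded packing} in $G$ if, for every $D>0$, the families of distinct left cosets of $H$ with pairwise distances at most $D$ have bounded size.
\end{definition}

The choice of $d$ does not matter \cite[Lemma 2.2]{HW}. Yang \cite{Yang} proved that separable subgroups, that is, intersections of finite index subgroups, have bounded packing. Our main result is the following extension. The \emph{core} of a subgroup is the intersection of its conjugates.

\begin{theorem}\label{A}
Let $H$ be a subgroup of a countable group $G$. Suppose that $H$ is an intersection of subgroups $K$ of $G$, each of which is finitely generated and virtually abelian modulo its core. Then $H$ has bounded packing in $G$.
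\end{theorem}

A finite index subgroup is finite modulo its core, so this contains Yang's theorem. Taking $K=H$ gives a statement with no hypothesis on the ambient group.

\begin{corollary}\label{C1}
Every finitely generated virtually abelian subgroup of a countable group has bounded packing.
\end{corollary}

Hruska and Wise asked for a cyclic subgroup of a finitely generated group without bounded packing \cite[Problem 2.24]{HW}; see also \cite[Problem 1.1(3)]{WW}. By Corollary \ref{C1} there is none. Abelian subgroups of groups acting properly and cocompactly on CAT(0) spaces are finitely generated \cite[II.7.6]{BH}, so the corollary also answers \cite[Problem 1.1(1)]{WW} positively.

\begin{remark}
Earlier results place conditions on the ambient group or on the embedding. Wise and Woodhouse \cite{WW} treated abelian subgroups of cocompactly cubulated groups. Sardar treated cyclic subgroups of rank one in CAT(0) groups \cite{Sar2}, polycyclic subgroups of solvable groups, and all subgroups of nilpotent-by-polycyclic groups \cite{Sar1}.
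\end{remark}

Our second result shows that ``virtually abelian'' is the right hypothesis.

\begin{theorem}\label{B}
Let $H$ be a countable group with a finitely generated subgroup $H_0$ that is not virtually abelian. Suppose that either
\begin{enumerate}
\item[(i)] $H_0$ has infinitely many subgroups of finite index, or
\item[(ii)] $H_0$ has no element of order $3$, $4$ or $5$.
\end{enumerate}
Then $H$ embeds in a finitely generated group in which it does not have bounded packing.
\end{theorem}

For instance, the integral Heisenberg group can fail to have bounded packing. An infinite finitely generated group satisfies (i) if it is residually finite or virtually solvable. The two theorems therefore give a classification.

\begin{corollary}\label{C2}
Let $H$ be a finitely generated group that is residually finite, virtually solvable or virtually torsion-free. Then $H$ has bounded packing in every countable group containing it if and only if $H$ is virtually abelian.
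\end{corollary}

\begin{remark}
We have not proved this equivalence for all finitely generated groups. Our construction does not apply to an infinite finitely generated group of exponent $5$, and whether such a group exists is an open case of the Burnside problem.

Finite generation is needed in Corollary \ref{C1}, as Sardar \cite{Sar1} showed using an affine group over $\mathbb Q$. It is needed even for locally cyclic subgroups. Indeed, $\mathbb Q$ maps onto $\overline{\mathbb F}_2^{\times}$, and in the resulting group $\overline{\mathbb F}_2\rtimes\mathbb Q$ it has infinite index and just two double cosets.
\end{remark}

\section{Proof of Theorem \ref{A}}

Let $H\le G$ and $u\in G\setminus H$. A \emph{$u$-chain} is a finite sequence of elements $g_i\in G$ such that $g_i^{-1}g_j\in HuH$ whenever $i<j$. Its \emph{length} is its number of terms.

\begin{lemma}\label{chains}
A subgroup $H$ of a countable group $G$ has bounded packing if and only if, for each $u\in G\setminus H$, the $u$-chains have bounded length.
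\end{lemma}

\begin{proof}
Distinct cosets $gH$ and $g'H$ are at distance at most $D$ exactly when $g^{-1}g'\in HuH$ for some $u\notin H$ with $d(1,u)\le D$. Thus a $u$-chain gives distinct cosets with pairwise distances at most $d(1,u)$. Conversely, order a family of pairwise $D$-close cosets and colour each pair by such an element $u$. The colours lie in a finite set depending only on $D$, so Ramsey's theorem bounds the size of the family.
\end{proof}

The main work is to prove the next statement.

\begin{proposition}\label{abelian}
If $H\le G$ is finitely generated abelian and $u\in G\setminus H$, then the $u$-chains have bounded length.
\end{proposition}

The idea is that a long chain forces part of $G$ to be an affine group over a commutative ring. A precedent is the theorem that doubly transitive groups with abelian stabilizers are affine \cite{KKP}.

Fix $H$ and $u$, and let $H$ be generated by $r$ elements. We may assume that there is a $u$-chain of length $5$. For $h\in H$ put $u_h=huh^{-1}$. A \emph{triangle} is a triple $(a,b,\theta)\in H^3$ such that
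\[
u=u_a\,\theta\,u_b .
\]
We call $\theta$ its \emph{twist} and put $\mu=a/(b\theta)$, so that the relation reads $u=au\mu^{-1}ub^{-1}$. Given a chain, write $g_i^{-1}g_j=x_{ij}uy_{ij}^{-1}$ with $x_{ij},y_{ij}\in H$, and put $\omega_{ij}=x_{ij}/y_{ij}$. For $i<j<k$, the identity $(g_i^{-1}g_j)(g_j^{-1}g_k)=g_i^{-1}g_k$ gives a triangle $T_{ijk}$ with
\begin{equation}\label{Tijk}
a=\frac{x_{ij}}{x_{ik}},\qquad b=\frac{y_{jk}}{y_{ik}},\qquad
\mu=\frac{y_{ij}}{x_{jk}},\qquad
\theta=\theta_{ijk}=\frac{\omega_{ij}\omega_{jk}}{\omega_{ik}} .
\end{equation}

Every chain has a left translate in $\langle H,u\rangle$, so we may assume that $G=\langle H,u\rangle$. Any triangle gives $u=a^{-1}(ubu^{-1})\mu$. Hence $G$ is generated by the abelian groups $H$ and $uHu^{-1}$, and their intersection is central. Passing to the quotient by this intersection preserves chains and keeps $u$ outside $H$. We may therefore assume that
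\begin{equation}\label{faithful}
H\cap gHg^{-1}=1\qquad\text{for all } g\in HuH .
\end{equation}

The first step is a version of the Eckmann--Hilton argument \cite{EH}. To a triangle we attach the element $w=u_{a/b}\theta=\theta u_\mu$.

\begin{lemma}\label{interchange}
Any two triangles $(a,b,\theta)$ and $(a',b',\theta')$ satisfy
\[
ww'=(\theta/\theta')\,w'w,\qquad\text{or equivalently}\qquad
u_\mu\theta'u_{\mu'}=u_{\mu'}\theta u_\mu .
\]
\end{lemma}

\begin{proof}
Conjugating a triangle relation by $h\in H$ gives $u_h=u_{ha}\theta u_{hb}$. Expand $u$ by one triangle and then expand both factors by the other. The two possible orders give
\[
u_{aa'}\,\theta'u_{ab'}\,\theta\,u_{a'b}\theta'\,u_{bb'}
=u=u_{aa'}\,\theta u_{a'b}\,\theta'\,u_{ab'}\theta\,u_{bb'} .
\]
Cancel the outer factors and conjugate by $(bb')^{-1}$ to get $\theta'ww'=\theta w'w$. The second form follows on substituting $w=\theta u_\mu$ and $w'=\theta'u_{\mu'}$.
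\end{proof}

\begin{lemma}\label{twist}
All triangles have the same twist.
\end{lemma}

\begin{proof}
Take a chain $g_1,\dots,g_5$, and put $U=u_{y_{13}}$ and $V=u_{y_{23}}$. For $k=4,5$, apply Lemma \ref{interchange} to $T_{13k}$ and $T_{23k}$ and conjugate by $x_{3k}$. This gives $U\theta_{23k}V=V\theta_{13k}U$. Comparing the two values of $k$, we get
\[
V^{-1}(\theta_{235}/\theta_{234})V=U^{-1}(\theta_{135}/\theta_{134})U .
\]
Now $g_1^{-1}g_3=\omega_{13}U$ and $g_2^{-1}g_3=\omega_{23}V$, so $UV^{-1}=\omega_{13}^{-1}g_1^{-1}g_2\,\omega_{23}\in HuH$. By \eqref{faithful}, $\theta_{134}=\theta_{135}$. Call this element $\theta$.

Let $w_4$ and $w_5$ be the elements attached to $T_{134}$ and $T_{135}$. They commute by Lemma \ref{interchange}. Take any triangle, with twist $\theta'$ and attached element $w'$, and put $\lambda=\theta/\theta'$. Then $w_kw'w_k^{-1}=\lambda w'$ for $k=4,5$. Conjugating $w'$ by $w_4w_5=w_5w_4$ gives
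\[
(w_4\lambda w_4^{-1})\lambda w'=(w_5\lambda w_5^{-1})\lambda w' .
\]
So $\lambda$ commutes with $w_5^{-1}w_4$. By \eqref{Tijk},
\[
w_5^{-1}w_4\in Hu^{-1}(x_{35}/x_{34})uH=H(g_3^{-1}g_4)^{-1}(g_3^{-1}g_5)H=HuH .
\]
Hence $\lambda=1$ by \eqref{faithful}.
\end{proof}

Replace $u$ by $u\theta$, where $\theta$ is the common twist. The double coset $HuH$ is unchanged, and now every triangle has twist $1$.

Consider an arbitrary chain $g_0,\dots,g_n$ with $n\ge2$. By \eqref{Tijk} we have $\omega_{ij}\omega_{jk}=\omega_{ik}$. After replacing $g_j$ by $g_j\omega_{0j}^{-1}$ for $j>0$, we thus have $g_i^{-1}g_j=u_{z_{ij}}$ for some $z_{ij}\in H$. Consequently
\begin{equation}\label{add}
u_{hz_{ij}}\,u_{hz_{jk}}=u_{hz_{ik}}\qquad(h\in H,\ i<j<k).
\end{equation}
Put $z_j=z_{1j}$ for $2\le j\le n$. Let $\Lambda$ be the group generated by the ratios $z_j/z_k$, and let $\Lambda^2$ be its subgroup of squares. The proof of the next lemma propagates commutation along a relation, in the spirit of \cite{Bau}.

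\begin{lemma}\label{squares}
The elements $u_h$ with $h\in\Lambda^2$ commute with one another.
\end{lemma}

\begin{proof}
Let $C$ be the set of $c\in H$ such that $u_c$ commutes with $u$. Then $C=C^{-1}$, and $u_h$ commutes with $u_{h'}$ exactly when $h/h'\in C$. By \eqref{add} there are triangles with $a/b=z_{01}/z_j$. Lemma \ref{interchange} then shows that all the ratios $z_j/z_k$ lie in $C$.

Let $(a,b,1)$ be a triangle, so that $u=u_au_b$ and $u_c=u_{ca}u_{cb}$. Suppose that $c$ and $ca$ lie in $C$. Then $u_{cb}=u_{ca}^{-1}u_c$ commutes with $u$. It also commutes with $u_b$, and hence with $u_a$. Since $u_{ca}$ commutes with $u_a$, so does $u_c$. Thus $c/a\in C$. Applying this to $c^{-1}$ gives the reverse implication. By \eqref{add} we may take $a=z_j/z_k$ with $j<k$. We conclude that, for all $j$ and $k$,
\begin{equation}\label{reflect}
c\in C\ \text{ and }\ cz_k/z_j\in C\quad\Longrightarrow\quad cz_j/z_k\in C .
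\end{equation}

For an integer vector $v=(v_2,\dots,v_n)$ with sum zero, put $z^v=\prod z_j^{v_j}$. We claim that $z^v\in C$ whenever $v$ has at most two odd coordinates. This implies $\Lambda^2\subset C$, and so proves the lemma.

We use induction on $\|v\|=\sum|v_j|$. The case $\|v\|\le2$ has been done, so let $\|v\|\ge4$. Replacing $v$ by $-v$ if necessary, choose $j$ such that $v_j>0$, with $v_j$ odd if $v$ has an odd coordinate. There is an index $k$ with $v_k\le-2$, since otherwise at least two coordinates would equal $-1$, and with $v_j$ we would have three odd coordinates. Let $\varepsilon=e_j-e_k$. Both $v-\varepsilon$ and $v-2\varepsilon$ have smaller norm than $v$ and at most two odd coordinates. Now apply \eqref{reflect} with $c=z^{v-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
Since $[\Lambda:\Lambda^2]\le2^r$, there is a set $J\subset\{2,\dots,n\}$ with $|J|\ge(n-1)/2^r$ such that $z_j/z_k\in\Lambda^2$ for all $j,k\in J$. It suffices to bound $|J|$ independently of the chain. Let $s=\min J$, and for indices in $J$ put
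\[
\zeta_j=z_j/z_s,\qquad \zeta_{jk}=z_{jk}/z_s\quad(j<k).
\]
Let $L\le H$ be the group generated by these elements.

We first show that $A=\langle u_h:h\in L\rangle$ is abelian. The group $B=\langle u_h:h\in\Lambda^2\rangle$ is abelian by Lemma \ref{squares}, and each $\zeta_j$ normalizes it. By \eqref{add},
\[
u_{h\zeta_{jk}}=u_{h\zeta_j}^{-1}u_{h\zeta_k},
\]
so conjugation by $\zeta_{jk}$ maps $B$ into itself. Let $\pi$ be the product of all the $\zeta_{jk}$. For each $h\in L$ we then have $\pi^Nu_h\pi^{-N}\in B$ for all large $N$. Hence $A$ is abelian.

Let $R$ be the subring of $\operatorname{End}(A)$ generated by the conjugation action of $L$. It is a nonzero finitely generated commutative ring, and its elements are determined by their values at $u$. By \eqref{faithful}, $L$ embeds in $R^\times$. In $R$ we have
\[
\zeta_s=1,\qquad \zeta_k-\zeta_j=\zeta_{jk}\in L .
\]
In particular, the $\zeta_j$ are distinct and nonzero in every nonzero quotient of $R$. There are three cases.

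\emph{Case 1: $R$ is finite.} Then $L$ is finite, so $|J|$ is at most the order of the torsion subgroup of $H$.

\emph{Case 2: $u$ has infinite order.} Then $R\otimes\mathbb Q$ is a nonzero finitely generated $\mathbb Q$-algebra, so there is a ring homomorphism $R\to\mathbb C$. Beukers and Schlickewei \cite{BS} proved that $x+y=1$ has at most $2^{8t+8}$ solutions in a finitely generated subgroup of $(\mathbb C^\times)^2$ of rank $t$. The pairs $(\zeta_k^{-1},\zeta_{sk}\zeta_k^{-1})$, with $k\in J\setminus\{s\}$, give distinct solutions in the image of $L\times L$. Thus $|J|\le2^{16r+8}+1$.

\emph{Case 3: $R$ is infinite and $u$ has finite order $m$.} Being Noetherian, $R$ has a finite filtration whose factors are quotients of $R$ by prime ideals. One of these domains is infinite. Its fraction field $E$ has prime characteristic $\ell$ dividing $m$. Since $E$ is infinite and finitely generated, $E\ne E^\ell$. We count modulo $\ell$th powers, an idea also used in \cite{Vol}.

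View $E$ as a vector space over $E^\ell$, and let $S\subset E$ consist of $0$ and the images of the $\zeta_j$. The set $S$ contains $0$ and $1$ and generates the field $E$, so it does not lie on an affine line. Its nonzero differences lie in the image of $\pm L$, so they determine at most $[L:L^\ell]\le\ell^r$ directions. Any line therefore contains at most $\ell^r$ points of $S$, because these are seen in different directions from a point of $S$ off the line. Finally, $S$ is covered by at most $\ell^r$ lines through $0$. Hence $|J|\le\ell^{2r}\le m^{2r}$.

None of the three bounds depends on the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $K$ be one of the given subgroups, with core $N$. Bounded packing passes from a subgroup to any overgroup in which it has finite index \cite[Proposition 2.5]{HW}, and to preimages under surjections \cite[Lemma 2.8]{HW}. So Proposition \ref{abelian} and Lemma \ref{chains} show that $K/N$ has bounded packing in $G/N$, and hence that $K$ has bounded packing in $G$.

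The passage to intersections is Yang's argument \cite{Yang}, in the generality noted in \cite{Sar1}. Given $u\notin H$, choose $K$ with $u\notin K$. Every $u$-chain for $H$ is a $u$-chain for $K$, so these chains have bounded length. Now apply Lemma \ref{chains}.
\end{proof}

\section{Proof of Theorem \ref{B}}

A \emph{short word} in the letters $X_1,X_2,\dots$ is a word
\[
\xi_1^{-1}\xi_2\,\xi_3^{-1}\xi_4\cdots\xi_{2m-1}^{-1}\xi_{2m},\qquad 1\le m\le5,
\]
in which the $\xi_i$ are letters and $\xi_i\neq\xi_{i+1}$ for all $i$ modulo $2m$. An infinite sequence $(x_n)$ in a group is \emph{sparse} if no short word becomes trivial under $X_n\mapsto x_n$. Theorem \ref{B} follows at once from the next two propositions.

\begin{proposition}\label{complex}
A countable group $H$ containing a sparse sequence embeds in a finitely generated group in which it does not have bounded packing.
\end{proposition}

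\begin{proposition}\label{sparse}
Let $H$ be a finitely generated group that is not virtually abelian. If $H$ has infinitely many subgroups of finite index, or has no element of order $3$, $4$ or $5$, then $H$ contains a sparse sequence.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{complex}]
Choose distinct terms $x^n_{ij}$ of the sparse sequence, for $n\ge2$ and distinct $i,j\in\{1,\dots,n\}$. For each $n$, take the complete graph on $\{1,\dots,n\}$, orient its edges towards the larger vertex, subdivide them at their midpoints, and form the cone with apex $c_n$. Identify all the oriented edges of all these graphs to one loop, with vertex $v$, midpoint $e$, first half $f_+$ and second half $f_-$. Call the resulting complex $Y$.

Let $s^n_i$ be the edge of $Y$ coming from the cone on the vertex $i$. Let $\tau^n_{ij}$ be the triangle coming from the half of the edge $\{i,j\}$ that contains $i$. Its sides at $v$ are $s^n_i$ and $f_{ij}$, where $f_{ij}=f_+$ if $i<j$ and $f_{ij}=f_-$ otherwise. Make all triangles congruent Euclidean triangles with angles $\pi/6$, $\pi/2$, $\pi/3$ at $v$, $e$, $c_n$.

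Form a complex of groups over $Y$ with group $H$ at $v$ and trivial groups elsewhere. In dimension two the twisting elements at $v$ can be prescribed freely. We choose them so that the link in the local development at $v$ is the following graph. Its vertices are the pairs $(h,f_\pm)$ and $(h,s^n_i)$ with $h\in H$, and it has an edge $(h,\tau^n_{ij})$ from $(h,s^n_i)$ to $(hx^n_{ij},f_{ij})$.

This graph is bipartite. A cycle in it with $2m\le10$ edges would spell a short word with trivial value, so its girth is at least $12$. The link of $e$ is a simple bipartite graph, so it has girth at least $4$. The link of $c_n$ is a subdivided complete graph, so it has girth at least $6$. Thus every cycle in every link has length at least $2\pi$.

A nonpositively curved complex of groups over a complex with finitely many shapes is developable, and its simply connected development is CAT(0) \cite[III.$\mathcal C$.4.17]{BH}. We obtain a group $G\ge H$ acting on a CAT(0) complex with quotient $Y$, in which the lifts of $v$ are identified with $G/H$. The lifts of the oriented loop form a single orbit. Each has angle $\pi$ at its midpoint, so it is a geodesic and has distinct ends. Let one of them run from $H$ to $uH$. Then $u\notin H$, and the star of a lift of $c_n$ gives a $u$-chain of length $n$.

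These chains can be translated into the countable group $\langle H,u\rangle$, which embeds in a finitely generated group \cite{HNN}. Lemma \ref{chains} completes the proof.
\end{proof}

To find sparse sequences we use ultrafilters. Similar arguments with random walks appear in work on commuting probabilities \cite{Toi}.

Call an ultrafilter on a group \emph{generic} if it contains no coset of a subgroup of infinite index. By Neumann's lemma \cite{Neu}, a coset of a finite index subgroup is never covered by finitely many such cosets. So generic ultrafilters exist. The product $p\cdot q$ of two ultrafilters consists of the sets $S$ with $\{g:g^{-1}S\in q\}\in p$, and it is generic whenever $q$ is. Every nonempty closed subsemigroup of the space of ultrafilters contains an idempotent \cite[Theorem 2.5]{HS}. In particular, there are generic idempotents.

Fix a generic ultrafilter $p$. A statement about letters $X_1,\dots,X_k$ holds \emph{almost always} if it holds for $p$-almost all $X_1$, then for $p$-almost all $X_2$, and so on. A word is a \emph{law} if it is almost always trivial. We write $x,y,z$ for letters, in no particular order.

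To \emph{double} a letter $x$ is to insert a new letter $x'$ immediately after it in the order. A statement that holds almost always still does so when $x$ is replaced by $x'$. If $p$ is idempotent, then $x$ may also be replaced by $xx'$.

\emph{If no short word is a law, then there is a sparse sequence.} Indeed, there are finitely many short words up to order-preserving renaming of letters. Choose $x_1,x_2,\dots$ in turn, maintaining the following property: whenever chosen terms are substituted, in order, for the first few letters of a short word, the result is almost always nontrivial. Each step imposes finitely many conditions, and each condition defines a set in $p$.

Let $\FC(Q)$ be the normal subgroup of elements of a group $Q$ with finite conjugacy class. If $Q$ is finitely generated and $\FC(Q)$ has finite index, then $Q$ is virtually abelian, because $\FC(Q)$ is then finitely generated and so has centralizer of finite index.

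\begin{lemma}\label{generic}
Let $p$ be a generic ultrafilter on a finitely generated group $Q$. Let $A$ and $B$ be words involving neither $x$ nor its double $x'$.
\begin{enumerate}
\item If $N$ is a normal subgroup of infinite index, then $AxB\notin N$ almost always.
\item If $A$ almost always commutes with $x^{-1}x'$, then $A\in\FC(Q)$ almost always.
\item If $xAx^{-1}B$ is a law, then $A,B\in\FC(Q)$ almost always.
\item If $xAxB$ is a law and some letter occurs exactly once in $A$, then $Q$ is virtually abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise doubling gives $x^{-1}x'\in N$ almost always, so $p$ contains a coset of $N$.

(2) Fix values of the letters before $x$. Let $K$ be the subgroup of those elements that commute with $A$ for almost all values of the letters after $x'$. For almost all of the fixed values, $p$ contains a coset of $K$. Then $K$ has finite index and is finitely generated, so $A$ almost always centralizes all of $K$.

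(3) Doubling gives $xAx^{-1}=x'Ax'^{-1}$. Apply (2), and note that $B$ is conjugate to $A^{-1}$.

(4) Doubling gives $xAx=x'Ax'$, that is, $A^{-1}(x'^{-1}x)A=x'x^{-1}$. Now double the letter that occurs once in $A$, and let $A'$ be the new copy of $A$. Then $A'A^{-1}$ commutes with $x'^{-1}x$, so it lies in $\FC(Q)$ almost always by (2). Some letter occurs exactly once in $A'A^{-1}$. By (1), $\FC(Q)$ has finite index.
\end{proof}

\begin{lemma}\label{laws}
Let $p$ be a generic ultrafilter on a finitely generated group $H$ that is not virtually abelian. Suppose that a short word $W$ is a law. Then every letter of $W$ occurs at least three times, and some letter has nonzero exponent sum. If $p$ is idempotent, then one of the following holds almost always:
\begin{align}
(x^{-1}y)^k&=1\quad\text{for a fixed }k\in\{3,4,5\},\label{L1}\\
(z^{-1}x)^3&=(z^{-1}y)^3.\label{L2}
\end{align}
\end{lemma}

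\begin{proof}
The subgroup $F=\FC(H)$ has infinite index. We claim that a short word of length at most $4$ is almost always outside $F$. By Lemma \ref{generic}(1), only $(x^{-1}y)^2$ needs attention. Suppose it is a law for the image of $p$ on $H/F$, which is again generic. Then $H/F$ is virtually abelian by Lemma \ref{generic}(4). So $H$ has a finite index subgroup $H_1\ge F$ with $H_1/F$ torsion-free. As $p$ contains a coset of $H_1$, we get $x^{-1}y\in H_1$, and hence $x^{-1}y\in F$, almost always. This contradicts Lemma \ref{generic}(1) and proves the claim.

We consider $W$ up to cyclic permutation and inversion. No letter occurs exactly once, by Lemma \ref{generic}(1). Suppose that $x$ occurs exactly twice. If $W=xAx^{-1}B$, then $A$ or $B$ has length $2$ or $4$ and is conjugate to a short word of length at most $4$. This is impossible by the claim and Lemma \ref{generic}(3). If $W=xAxB$, we may assume that $A$ has length $1$ or $3$. Its middle letter occurs only once in $A$, contrary to Lemma \ref{generic}(4).

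So either $W$ has two letters and is as in \eqref{L1}, or it has three letters $x,y,z$, occurring $3,3,4$ times. In both cases some letter has nonzero exponent sum.

Assume now that $p$ is idempotent and that $W$ has three letters. Suppose that $x$ occurs with both exponents, so that $W=xAxBx^{-1}C$. The law for $xx'$, combined with the law for $x$, gives
\[
x'Ax\,x'Bx'^{-1}=x^{-1}C^{-1}x=AxB .
\]
The law for $x'$ gives $x'Bx'^{-1}=A^{-1}x'^{-1}C^{-1}$. Therefore
\[
x'(AxA^{-1})x'^{-1}C^{-1}=AxB
\]
almost always. By Lemma \ref{generic}(3), $AxA^{-1}\in F$ almost always, contrary to Lemma \ref{generic}(1).

Hence $x$ has the same exponent in all its occurrences, and so does $y$. We may assume that $x$ fills three odd positions and $y$ three even positions. Then $z$ fills two odd and two even positions, no two of them cyclically adjacent. Up to an even rotation these must be $1,3,6,8$. Thus
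\[
W=z^{-1}yz^{-1}yx^{-1}zx^{-1}zx^{-1}y,
\]
which is equivalent to \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
We find a generic ultrafilter with no short law, on $H$ or on a subgroup of finite index. The hypotheses put us in at least one of four cases.

\emph{Case 1: a finite index subgroup maps onto $\mathbb Z$.} Pass to this subgroup and take any generic $p$. By Lemma \ref{laws}, a short law has a letter $x$ with nonzero exponent sum. Doubling $x$ shows that $x^{-1}x'$ almost always lies in the kernel of the map to $\mathbb Z$. This contradicts genericity.

\emph{Case 2: $\FC(H)$ contains an element $c$ of infinite order.} Pass to the centralizer of $c$. Let $p=q_0\cdot q$, where $q_0$ is a nonprincipal ultrafilter on $\langle c\rangle$ and $q$ is generic. Each letter is now a product $sg$ of two successive variables, with $s\in\langle c\rangle$ central. In a short law, take a letter with exponent sum $k\ne0$ and double its variable $s$. We get $s^k=s'^k$, so $s=s'$ almost always. This is impossible since $q_0$ is nonprincipal.

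\emph{Case 3: $\FC(H)$ is periodic and $H$ has no element of order $3$, $4$ or $5$.} Let $p$ be a generic idempotent. Then \eqref{L1} would make $(x^{-1}y)^2$ a law, which Lemma \ref{laws} excludes. Suppose that \eqref{L2} holds. Doubling $x$ shows that $(z^{-1}y)^3$ commutes with $z^{-1}x$ and $z^{-1}x'$, and hence with $x^{-1}x'$. So it lies in $\FC(H)$ almost always, by Lemma \ref{generic}(2). Then $z^{-1}y$ has finite order prime to $3$, and is a power of its cube. Thus $z^{-1}y\in\FC(H)$ almost always, contrary to Lemma \ref{generic}(1).

\emph{Case 4: the profinite completion $\widehat H$ is infinite, and Case 1 does not apply.} By Zelmanov's solution of the restricted Burnside problem \cite{Zel}, a finitely generated profinite group of finite exponent is finite. So the open set $\Omega=\{g\in\widehat H:g^{60}\neq1\}$ meets every open subgroup.

We claim that for each $g\in\widehat H$ the closed set
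\[
Z_g=\{b\in\widehat H:(gb)^3=g^3\}
\]
is nowhere dense. Otherwise there is a coset $g_0M$ of an open normal subgroup $M$ all of whose elements have the same cube. This cube centralizes $g_0M$, and hence $M$. For $h\in g_0M$ and $b\in M$, put $b_i=h^ibh^{-i}$. The equations $(hb)^3=h^3=(hb^{-1})^3$ give $b_1b_2b=1=bb_2b_1$. So $b_1$ commutes with $b_2$, and hence $b$ commutes with $hbh^{-1}$, for every $h\in g_0M$.

Let $N_0$ be the normal closure of $b$ in $M$, and put $N_i=g_0^iN_0g_0^{-i}$. We have shown that $N_0$ commutes with $N_1$. Conjugating by $g_0^2$ shows that it also commutes with $N_2$. Since $N_0\le N_1N_2$, the group $N_0$ is abelian. Now let $H_1$ be the preimage of $M$ in $H$. Its image in $M$ is infinite, and is generated by finitely many elements with abelian normal closures. By Fitting's theorem this image is nilpotent, so it maps onto $\mathbb Z$. We are then in Case 1, which proves the claim.

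Let $\mathcal P$ be the set of generic ultrafilters on $H$ whose images in $\widehat H$ converge to $1$, contain $\Omega$, and contain no closed nowhere dense set. It is closed. It is nonempty by compactness and Neumann's lemma: the intersection of $\Omega$ with an open subgroup, with finitely many closed nowhere dense sets removed, is a nonempty open set. Finally, $\mathcal P$ is a semigroup, because $\Omega$ is open and translates of nowhere dense sets are nowhere dense. Choose an idempotent $p\in\mathcal P$.

In an equation that holds almost always in $\widehat H$, we may replace the last letter by its limit $1$. Then \eqref{L1} gives $g^k=1$ in $\widehat H$ for almost all $g$, which contradicts the choice of $\Omega$. The same happens for \eqref{L2}, with $k=3$, if $x$ or $y$ is the first letter. If $z$ is the first letter, we may assume that $y$ is the last. We get $(z^{-1}x)^3=z^{-3}$ almost always in $\widehat H$, so the image of $p$ contains some $Z_g$. This is also impossible. By Lemma \ref{laws}, $p$ has no short law.
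\end{proof}

\end{document}
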